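\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\thr}{th}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\st}{st}

\title{The largest threshold number of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $k$-threshold if there are $k$ real thresholds, and real ranks for the vertices, such that two vertices are adjacent exactly when the sum of their ranks reaches an odd number of thresholds. Jamison and Sprague showed that $\binom n2$ thresholds suffice for every graph with $n$ vertices, and that some graphs need linearly many. We close this gap: the largest number of thresholds needed is $n^2/4-\Theta(n^{3/2}\sqrt{\log n})$. For almost every graph we also determine the constant in the second term, which is $1/\sqrt2$.

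We then turn to multi-interval pairwise compatibility graphs, where sums of ranks are replaced by distances in a tree. We show that the largest number of intervals needed is $n^2/8-\Theta(n^{3/2}\sqrt{\log n})$, and we obtain its first order asymptotics for graphs with a prescribed superlinear number of edges.
\end{abstract}

\maketitle

\section{Introduction}
This article is about representing graphs by sums of real numbers. A graph $G$ is \emph{$k$-threshold} if there are real \emph{ranks} $x_v$ for its vertices, and real \emph{thresholds} $\theta_1<\cdots<\theta_k$, such that for all distinct vertices $u,v$,
$$\{u,v\}\text{ is an edge}\quad\Longleftrightarrow\quad |\{i~|~\theta_i\leq x_u+x_v\}|\text{ is odd}.$$
The least such $k$ is the \emph{threshold number} of $G$, which we denote by $\thr(G)$. For $k=1$ one recovers the threshold graphs of Chv\'atal and Hammer~\cite{CH}. The general notion is due to Jamison and Sprague~\cite{JS}.

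Threshold numbers have been studied for several families of graphs, notably paths, cycles, and complete multipartite graphs~\cite{ChenHao,JS,KS,Puleo,Wang}. Essentially the same parameter, under the name of star number, appears in the study of pairwise compatibility graphs~\cite{AR,CLMS,MS}, a subject which originates in phylogenetics~\cite{KMP}.

A basic question is how large the threshold number of a graph with $n$ vertices can be. Jamison and Sprague gave the upper bound $\binom n2$, and constructed graphs whose threshold number is linear in $n$. To our knowledge this gap has remained open. We answer the question by showing that
$$\max_{G}\,\thr(G)=\frac{n^2}{4}-\Theta\!\left(n^{3/2}\sqrt{\log n}\right).$$
Let us now describe the results and the organization of the paper.

Section~\ref{sec:def} restates the problem in terms of the total orders that a choice of ranks can induce on the pairs of vertices. These orders correspond to the regions of a hyperplane arrangement. Section~\ref{sec:results} contains our two main results. The first is an upper bound valid for every graph (Theorem~\ref{thm:all}). The second is that almost every graph satisfies
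$$\thr(G)=\frac{n^2}{4}-\left(\frac1{\sqrt2}+o(1)\right)n^{3/2}\sqrt{\log n}$$
(Theorem~\ref{thm:random}). In Section~\ref{sec:pcg} we treat pairwise compatibility graphs, and graphs with a given number of edges.

The two main results are proved in Section~\ref{sec:proofs}. There are three steps:
\begin{compactitem}
\item we construct good ranks for an arbitrary graph, by placing a third of the vertices on an arithmetic progression, and sliding the other vertices along it (Section~\ref{sec:step1});
\item we bound the threshold number of a random graph from below, by showing that $n^{(2+o(1))n}$ orders suffice to approximate all the others (Section~\ref{sec:step2});
\item we show that this lower bound is attained, by proving that two random orders rarely have much in common (Section~\ref{sec:step3}).
\end{compactitem}

Counting sign patterns is a standard way of proving lower bounds on representations (see for instance~\cite{AS}), and by itself it gives the leading term of our lower bound. To obtain the sharp second term, we combine Haussler's packing theorem~\cite{Haussler} with one step of Dudley's chaining~\cite{Dudley}. The third step follows Frieze's method~\cite{Frieze} of strengthening a weak second moment estimate by concentration of measure.

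Section~\ref{sec:conclusion} contains some remarks and open questions.

\section{Definitions and known results}\label{sec:def}
We fix here our notation, reformulate the threshold number, and list the results from the literature used in the proofs.

\subsection{Basic definitions.}~\\
We write $[n]=\{1,\ldots,n\}$. Graphs are simple, and have vertex set $[n]$ unless stated otherwise. Logarithms are natural, and we set
$$N=\binom n2,\qquad \la_n=n^{3/2}\sqrt{\log n}.$$
A property holds for \emph{almost every} graph if its probability, for a uniformly random graph on $[n]$, tends to $1$ as $n\to\infty$.

A \emph{pair} is a $2$-element set of vertices. Given a graph $G$, the \emph{sign} $s(P)$ of a pair $P$ is $1$ if $P$ is an edge, and $-1$ otherwise. We also write $s(u,v)$ for $s(\{u,v\})$. For $x\in\RR^n$ and $P=\{u,v\}$ we write $x(P)=x_u+x_v$. The point $x$ is \emph{generic} if these $N$ sums are distinct.

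\subsection{Orders and their agreement.}~\\
An \emph{order} is a list $\sigma=(P_1,\ldots,P_N)$ of all the pairs. A generic point $x$ defines the order $\sigma_x$ in which $x(P_1)<\cdots<x(P_N)$, and we call such orders \emph{additive}. They are in bijection with the regions of the arrangement of hyperplanes $x(P)=x(Q)$, known as the mid-hyperplane arrangement~\cite{KOTT}.

A \emph{link} is a set $\{P,Q\}$ of two distinct pairs. The \emph{path} of the order $\sigma$ is the set $\Pi(\sigma)$ of the $N-1$ links $\{P_i,P_{i+1}\}$. We abbreviate $\Pi(\sigma_x)$ as $\Pi(x)$.

\begin{definition}
The \emph{agreement} of an order $\sigma$ with a graph $G$ is
$$\agr_G(\sigma)=\sum_{\{P,Q\}\in\Pi(\sigma)}s(P)s(Q).$$
We denote by $\agr(G)$ the largest agreement of an additive order with $G$.
\end{definition}

\begin{lemma}\label{lem:agr}
For every graph $G$ with at least two vertices,
$$\left|\thr(G)-\frac{N-\agr(G)}{2}\right|\leq\frac12.$$
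\end{lemma}

\begin{proof}
In any representation of $G$ we can lower the thresholds slightly so that no sum of ranks equals a threshold, and then perturb the ranks. Hence it suffices to consider generic ranks. For $\sigma_x=(P_1,\ldots,P_N)$, one threshold is needed for each sign change in the sequence $s(P_1),\ldots,s(P_N)$, plus one more if $s(P_1)=1$, and these suffice. The number of sign changes is $(N-1-\agr_G(\sigma_x))/2$.
\end{proof}

\begin{example}
Let $G$ be the path with edges $12$, $23$, $34$, and let $x=(0,7,1,5)$. Then $\sigma_x=(13,14,34,12,23,24)$, the sums are $1,5,6,7,8,12$, and the signs are $-,-,+,+,+,-$. The agreement is $1$, and the two thresholds $6$ and $9$ represent $G$.
\end{example}

\subsection{Known results.}~\\
An arrangement of $M$ hyperplanes in $\RR^d$ has at most $\sum_{i\leq d}\binom Mi\leq(M+1)^d$ regions. In particular, there are at most $n^{4n}$ additive orders.

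A \emph{fair sign} is a uniformly random element of $\{-1,1\}$. If the vertices of a forest carry independent fair signs, then the products along its edges are independent fair signs. So for a fixed order $\sigma$ and a uniformly random graph $G$, the agreement $\agr_G(\sigma)$ is a sum of $N-1$ independent fair signs. If $Z$ is a sum of at most $\ell$ independent fair signs, then Hoeffding's inequality~\cite{Hoeffding} gives, for $t>0$,
\begin{equation}\label{eq:hoeffding}
\PP(Z\geq t)\leq \exp(-t^2/2\ell).
\end{equation}
If there are exactly $\ell$ terms, with $t/\sqrt\ell\to\infty$ and $t/\ell\to0$, then the classical estimates for binomial tails give
\begin{equation}\label{eq:moderate}
\PP(Z\geq t)=\exp\left(-(1+o(1))\,t^2/2\ell\right).
\end{equation}

We also use the following two theorems. The \emph{VC-dimension} of a set $F\subseteq\{-1,1\}^M$ is the largest size of a set of coordinates on which $F$ takes all possible values.

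\begin{thm}[McDiarmid~\cite{McDiarmid}]\label{thm:mcd}
Let $X$ be a function of $N$ independent random variables, which changes by at most $c$ when one variable is changed. Then for all $t>0$, both $\PP(X\geq\EE X+t)$ and $\PP(X\leq\EE X-t)$ are at most $\exp(-2t^2/c^2N)$.
\end{thm}

\begin{thm}[Haussler~\cite{Haussler}]\label{thm:haussler}
Let $F\subseteq\{-1,1\}^M$ have VC-dimension at most $d$, and let $D\in[M]$. If any two distinct elements of $F$ differ in at least $D$ coordinates, then $|F|\leq e(d+1)(2eM/D)^d$.
\end{thm}

\section{Threshold numbers of arbitrary graphs and of random graphs}\label{sec:results}
We now state the main results, and establish a simple averaging bound which accounts for their leading term.

\begin{thm}\label{thm:all}
Every graph $G$ with $n$ vertices satisfies
$$\thr(G)\leq\frac{n^2}{4}-\left(\frac{1}{6\sqrt6}-o(1)\right)\la_n,$$
where the term $o(1)$ depends only on $n$.
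\end{thm}

\begin{thm}\label{thm:random}
Let $\eps>0$. Almost every graph $G$ with $n$ vertices satisfies
$$\left|\thr(G)-\left(\frac{n^2}{4}-\frac{\la_n}{\sqrt2}\right)\right|\leq\eps\la_n.$$
\end{thm}

Both proofs are postponed to Section~\ref{sec:proofs}. Since $6\sqrt6<15$ and $1/\sqrt2<3/4$, we obtain the answer to our question.

\begin{cor}\label{cor:max}
For all large $n$, the largest threshold number of a graph with $n$ vertices lies between $\frac{n^2}{4}-\frac34\la_n$ and $\frac{n^2}{4}-\frac1{15}\la_n$.
\end{cor}

The next lemma shows that $n^2/4+O(n)$ thresholds are enough on average, if the vertices are assigned at random to any fixed generic set of ranks.

\begin{lemma}\label{lem:relabel}
Let $G$ be a graph with $n\geq4$ vertices, let $\bar s$ be the average sign of its pairs, and let $\sigma$ be an order. If $G'$ is a uniformly random relabeling of $G$, then $\EE\agr_{G'}(\sigma)\geq\bar s^2N-O(n)$, with an absolute implied constant.
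\end{lemma}

\begin{proof}
Set $s(a,a)=0$, and let $a,b,c,d$ be independent uniformly random vertices. Let $\mu=\EE s(a,b)=(1-1/n)\bar s$. Then
$$\EE\big(s(a,b)s(c,d)\big)=\mu^2,\qquad \EE\big(s(a,b)s(a,c)\big)=\EE\Big(\EE\big(s(a,b)\,|\,a\big)^2\Big)\geq\mu^2.$$
Conditioning the vertices to be distinct changes these expectations by $O(1/n)$. Thus each link of $\Pi(\sigma)$, whether or not its two pairs are disjoint, contributes at least $\bar s^2-O(1/n)$.
\end{proof}

\section{Pairwise compatibility graphs}\label{sec:pcg}
We now replace sums of ranks by distances in a tree. A graph $G$ is a \emph{$k$-interval pairwise compatibility graph} if there is a tree with leaf set $[n]$ and non-negative edge lengths, and there are $k$ disjoint closed intervals, such that $\{u,v\}$ is an edge exactly when the distance between $u$ and $v$ lies in one of the intervals. Let $\pc(G)$ be the least such $k$. If the tree is required to be a star, the least $k$ is the \emph{star number} $\st(G)$.

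Ahmed and Rahman~\cite{AR} introduced these graphs, and showed that one interval per edge is enough. No fixed number of intervals is enough for all graphs~\cite{CLMS}; see~\cite{HB} for quantitative lower bounds on this and related parameters.

A \emph{run} of $G$ in an order is a maximal string of consecutive pairs which are all edges. As in Lemma~\ref{lem:agr}, and because ranks can be made positive by a translation, $\st(G)$ is the least number of runs in an additive order. An order with $j$ runs requires $2j-1$ or $2j$ thresholds. Hence
\begin{equation}\label{eq:pc-st}
\pc(G)\leq\st(G)=\lceil\thr(G)/2\rceil.
\end{equation}

\begin{lemma}\label{lem:tree-orders}
For $n\geq3$ there is a set $\mathcal O_n$ of at most $n^{9n}$ orders, such that every graph $G$ has at most $\pc(G)$ runs in some order of $\mathcal O_n$.
\end{lemma}

\begin{proof}
By suppressing vertices of degree $2$ and adding edges of length $0$, we may assume that all the inner vertices of the tree representing $G$ have degree $3$. By enlarging the intervals slightly and perturbing the lengths, we may also assume that the $N$ distances are distinct. Let $\mathcal O_n$ be the set of orders obtained by sorting the distances in such trees. There are $(2n-5)!!\leq n^n$ trees, each with $2n-3$ edges. For each tree, the order is determined by a region of an arrangement of at most $\binom N2<n^4$ hyperplanes in $\RR^{2n-3}$.
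\end{proof}

\begin{thm}\label{thm:pcg}
For all large $n$, the largest values of $\pc(G)$ and of $\st(G)$ over the graphs with $n$ vertices both lie between $\frac{n^2}8-\la_n$ and $\frac{n^2}8-\frac1{30}\la_n$.
\end{thm}

\begin{proof}
The upper bound follows from \eqref{eq:pc-st} and Theorem~\ref{thm:all}. For the lower bound, let $G$ be uniformly random. By \eqref{eq:hoeffding}, a given order has agreement at least $\sqrt{10}\,\la_n$ with probability at most $n^{-10n}$. Hence almost every graph has at least $(N-1-\sqrt{10}\,\la_n)/4$ runs in every order of $\mathcal O_n$.
\end{proof}

Next we prescribe the number $m$ of edges. The following result shows in particular that one interval per edge is asymptotically optimal whenever $m/n\to\infty$ and $m/n^2\to0$.

\begin{thm}\label{thm:edges}
Suppose that $m/n\to\infty$ and $m\leq N/2$. Over the graphs with $n$ vertices and $m$ edges, the largest values of $\pc(G)$, $\st(G)$ and $\thr(G)/2$ are all equal to
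$$(1+o(1))\,m\left(1-m/N\right).$$
\end{thm}

\begin{proof}
Let $p=m/N$. Here $\bar s=2p-1$, so Lemmas~\ref{lem:agr} and~\ref{lem:relabel} give $\thr(G)\leq2m(1-p)+O(n)$. By \eqref{eq:pc-st}, it remains to bound $\pc(G)$ from below for some graph $G$.

Let $G$ be uniformly random among the graphs with $m$ edges, and let $m-K$ be its number of runs in a fixed order. Then
$$\PP(K=j)=\binom{m-1}{j}\binom{N-m+1}{m-j}\Big/\binom Nm.$$
So $K$ is distributed as the number of marked objects in a sample of size $m$, drawn without replacement from $N$ objects of which $m-1$ are marked. Fix $\eps>0$. We have
$$\PP\big(K\geq(p+\eps)m\big)\leq\min\left(e^{-2\eps^2m},\,2^mp^{\eps m}\right).$$
The first bound is Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, and the second is a union bound over the set of marked draws. Using the first when $m\geq n^{3/2}$, and the second otherwise, we see that this probability is $o(n^{-9n})$. By Lemma~\ref{lem:tree-orders}, $\pc(G)\geq(1-p-\eps)m$ with probability tending to $1$.
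\end{proof}

\section{Proofs}\label{sec:proofs}
By Lemma~\ref{lem:agr}, Theorems~\ref{thm:all} and~\ref{thm:random} follow from the three estimates below, where $\eps>0$ is arbitrary:
\begin{align}
\agr(G)&\geq\left(\tfrac1{3\sqrt6}-o(1)\right)\la_n&&\text{for every graph }G,\label{eq:goal1}\\
\agr(G)&\leq(\sqrt2+\eps)\la_n&&\text{for almost every graph }G,\label{eq:goal2}\\
\agr(G)&\geq(\sqrt2-\eps)\la_n&&\text{for almost every graph }G.\label{eq:goal3}
\end{align}
We devote one subsection to each.

\subsection{Ranks for an arbitrary graph.}\label{sec:step1}~\\
We need two lemmas. The first says that little is lost by concatenating sign sequences at random.

\begin{lemma}\label{lem:blocks}
Concatenate $t$ non-empty sequences of signs in a uniformly random order, reversing each of them independently with probability $1/2$. Then the sum of the $t-1$ products of consecutive signs taken across the junctions has expectation at least $-1$.
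\end{lemma}

\begin{proof}
Let $z_j\in[-1,1]$ be the average of the first and last entries of the $j$th sequence. The expectation is $\frac1t\sum_{i\neq j}z_iz_j=\frac1t\big((\sum_j z_j)^2-\sum_j z_j^2\big)\geq-1$.
\end{proof}

The second lemma is the source of the gain.

\begin{lemma}\label{lem:shift}
Let $A$ be a set of size $2h$, and let $u,v:A\to\{-1,1\}$ have averages $\bar u$ and $\bar v$. Let $a_1,\ldots,a_{2h}$ be a uniformly random ordering of $A$, let $R=\lfloor\sqrt h\rfloor$, and let
$$X_r=\sum_{i=1}^{h-r}u(a_i)\,v(a_{h+i+r})\qquad\text{for }r\in[R].$$
Then
$$\EE\max_{r\in[R]}X_r\geq(1-o(1))\sqrt{h\log h}-2h\,|\bar u-\bar v|,$$
where the term $o(1)$ depends only on $h$.
\end{lemma}

\begin{proof}
We first reduce to independent variables. Call $(u(a),v(a))$ the \emph{type} of $a\in A$, and consider the types of $2h$ independent uniformly random elements of $A$. For each of the four types, its number of occurrences differs from its number of occurrences in $A$ by $O(\sqrt h)$ in expectation. For each type in excess, select uniformly at random as many of its positions as there are occurrences in excess. Then distribute the missing types uniformly at random among the selected positions. The resulting sequence is exchangeable and has the correct type counts, so it is distributed as the sequence of types of $a_1,\ldots,a_{2h}$.

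Changing one position changes each $X_r$ by at most $2$. Restricting the sum to $i\leq\ell$, where $\ell=h-R$, changes it by at most $R$. So, at the cost of an error $O(\sqrt h)$, we can replace $X_r$ by
$$Y_r=\sum_{i=1}^{\ell}U_iV_{i+r},$$
where $U_1,\ldots,U_\ell,V_1,\ldots,V_h$ are independent signs with $\EE U_i=\bar u$ and $\EE V_j=\bar v$.

We now reduce to fair signs. The function $\max_rY_r$ is convex in each variable. Among the distributions on $[-1,1]$ with a given mean, the one supported on $\{-1,1\}$ maximizes the expectation of every convex function. Hence $\EE\max_rY_r$ does not increase if we replace, one at a time, $U_i$ by $\bar u+(1-|\bar u|)\xi_i$ and $V_j$ by $\bar v+(1-|\bar v|)\eta_j$, where the $\xi_i$ and $\eta_j$ are independent fair signs. Expand the products. The sum $\sum_{i\leq\ell}\xi_i$ has mean $0$ and does not depend on $r$. The sum $\sum_{i\leq \ell}\eta_{i+r}$ differs by at most $R$ from $\sum_{j\leq h}\eta_j$, which has the same two properties. Therefore
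\begin{equation}\label{eq:Y}
\EE\max_rY_r\geq\ell\,\bar u\bar v+(1-|\bar u|)(1-|\bar v|)\,\EE\max_rZ_r-R,\qquad\text{where }Z_r=\sum_{i=1}^\ell\xi_i\eta_{i+r}.
\end{equation}

For $r\neq r'$, the $2\ell$ products appearing in $Z_r$ and $Z_{r'}$ are indexed by the edges of a disjoint union of paths. Hence $Z_1,\ldots,Z_R$ are pairwise independent. Fix $0<\gamma<1$, and let $t=\gamma\sqrt{h\log h}$. By \eqref{eq:moderate}, $p:=\PP(Z_r\geq t)=h^{-\gamma^2/2+o(1)}$, so that $Rp\to\infty$. Chebyshev's inequality gives $\PP(\max_rZ_r<t)\leq1/(Rp)$. Thus
$$\EE\max_rZ_r\geq t\left(1-\frac1{Rp}\right)-\EE|Z_1|=(1-o(1))\,t.$$
As $\gamma$ is arbitrary, the number $\omega=\min(\EE\max_rZ_r,\sqrt{h\log h})$ is $(1-o(1))\sqrt{h\log h}$.

Lastly, let $\Delta=|\bar u-\bar v|$. We have $\bar u\bar v\geq\bar u^2-\Delta$ and $(1-|\bar u|)(1-|\bar v|)\geq1-2|\bar u|-\Delta$. So the right-hand side of \eqref{eq:Y} is at least
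$$\omega+\ell\bar u^2-2\omega|\bar u|-(\ell+\omega)\Delta-R~\geq~\omega-\omega^2/\ell-R-2h\Delta.$$
This proves the lemma, since $\omega^2/\ell+R=O(\sqrt h)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal1}]
Inserting one sign in a sequence lowers the sum of the products of consecutive signs by at most $3$. Hence $\agr(G)\geq\agr(G-v)-3n$ for every vertex $v$, and we may assume that $n=6h$. We will construct a random additive order with large expected agreement.

Partition the vertices into a set $A$ of size $2h$ and a set $B$ of size $4h$. For $b\in B$, let $\bar s_b$ be the average of $s(a,b)$ over $a\in A$. Sort $B$ according to $\bar s_b$, and group consecutive vertices into $2h$ disjoint \emph{couples} $(b,b')$. Then
\begin{equation}\label{eq:couples}
\sum_{\text{couples }(b,b')}|\bar s_b-\bar s_{b'}|\leq2.
\end{equation}
We make the following choices.
\begin{compactitem}
\item Let $a_1,\ldots,a_{2h}$ be a uniformly random ordering of $A$.
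\item For each couple $(b,b')$, consider the sums $X_r$ of Lemma~\ref{lem:shift} for $u=s(\cdot,b)$ and $v=s(\cdot,b')$. Let $r$ be the least index maximizing $X_r$, and set $\rho(b)=h+r$ and $\rho(b')=0$.
\item Independently, list the couples in a uniformly random order, and choose the order inside each couple by a fair coin. Let $\pi(b)\in[4h]$ be the position of $b$ in this list.
\end{compactitem}
We assign to the vertices the following vectors of $\ZZ^4$:
$$a_i\mapsto(0,\,i,\,0,\,2^i),\qquad\qquad b\mapsto(1,\,\rho(b),\,2^{\pi(b)},\,0)\quad\text{for }b\in B.$$
The $N$ sums of two vectors are distinct, as their last two coordinates show. Let $\sigma$ be the order obtained by sorting these sums lexicographically. It is additive, since we can replace each vector $(z_1,z_2,z_3,z_4)$ by the rank $\sum_jz_jK^{-j}$ for $K$ large. The order $\sigma$ has three consecutive parts: the pairs inside $A$, the pairs meeting both $A$ and $B$, and the pairs inside $B$. The two links between the parts contribute at least $-2$, and we now examine each part.

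\emph{Pairs inside $A$.} The pairs $\{a_i,a_j\}$ are sorted according to a fixed order on the sets $\{i,j\}$. By Lemma~\ref{lem:relabel}, their expected contribution is at least $-O(n)$.

\emph{Pairs meeting $A$ and $B$.} The pairs $\{a_i,b\}$ are sorted first by their \emph{level} $i+\rho(b)$, and then by $\pi(b)$. There are at most $4h$ levels. At each level, a couple $(b,b')$ provides a block of at most two pairs, which are consecutive in $\sigma$. Its blocks of size two consist of $\{a_i,b\}$ and $\{a_{h+i+r},b'\}$ for $i\in[h-r]$, where $\rho(b)=h+r$. So the links inside the blocks of this couple contribute exactly $\max_rX_r$.

Condition on the ordering of $A$, which determines $\rho$. The non-empty blocks at a given level then appear in a uniformly random order, and are independently reversed. By Lemma~\ref{lem:blocks}, the links between them contribute at least $-1$ in expectation. Each link between two levels contributes at least $-1$. By Lemma~\ref{lem:shift} and \eqref{eq:couples}, the expected contribution of this part is at least
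$$2h\,(1-o(1))\sqrt{h\log h}-12h=\left(\frac1{3\sqrt6}-o(1)\right)\la_n.$$

\emph{Pairs inside $B$.} These pairs are sorted first by the sum of the values of $\rho$, then by the larger value of $\pi$, and then by the smaller one. We condition again on the ordering of $A$. For $b\in B$ and a value $j$ of $\rho$, the pairs $\{b,c\}$ with $\pi(c)<\pi(b)$ and $\rho(c)=j$ form a segment of $\sigma$, sorted by $\pi(c)$. There are at most $4h(R+1)$ segments. The pair made of $b$ and its partner, if present in the segment, comes last. The other vertices $c$ belong to distinct couples, because $\rho$ takes distinct values on each couple. Given the set of couples listed before that of $b$, these vertices are in a uniformly random order. By Lemma~\ref{lem:blocks}, the links inside a segment contribute at least $-2$ in expectation. Counting also the links between segments, this part contributes at least $-12h(R+1)=-O(n^{3/2})$.

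Adding the three contributions gives $\EE\agr_G(\sigma)\geq\big(\frac1{3\sqrt6}-o(1)\big)\la_n$, and \eqref{eq:goal1} follows.
\end{proof}

\subsection{Approximating additive orders.}\label{sec:step2}~\\
A union bound over all the additive orders does not give the constant in \eqref{eq:goal2}. We apply it instead to the following smaller set.

\begin{lemma}\label{lem:net}
Let $D=\lceil n^2/\log n\rceil$. There is a set $\mathcal N$ of at most $n^{(2+o(1))n}$ additive orders such that, for every additive order $\sigma$, some $\sigma^*\in\mathcal N$ satisfies
$$|\Pi(\sigma)\setminus\Pi(\sigma^*)|=|\Pi(\sigma^*)\setminus\Pi(\sigma)|\leq2D.$$
\end{lemma}

\begin{proof}
Encode $\sigma_x$ by the signs of the $M=\binom N2$ linear forms $x(P)-x(Q)$, one for each link. Any $n+1$ of these forms satisfy a non-trivial linear relation, and this relation forbids at least one pattern of signs. So the set of encodings has VC-dimension at most $n$.

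Let $\mathcal N$ be a maximal set of additive orders whose encodings pairwise differ in at least $D$ coordinates. Since $M\leq n^4/8$, Theorem~\ref{thm:haussler} gives $|\mathcal N|\leq e(n+1)(n^2\log n)^n$ for large $n$. By maximality, every additive order $\sigma$ disagrees with some $\sigma^*\in\mathcal N$ on fewer than $D$ comparisons. It is then obtained from $\sigma^*$ by fewer than $D$ transpositions of consecutive pairs. Each transposition replaces at most two links of the path.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal2}]
Let $G$ be uniformly random. By \eqref{eq:hoeffding}, a given order has agreement at least $(\sqrt2+\eps/2)\la_n$ with probability at most $n^{-(\sqrt2+\eps/2)^2n}$. So with probability tending to $1$, this happens for no order in $\mathcal N$.

Fix a choice of $\sigma^*$ for each additive order $\sigma$. Then $\agr_G(\sigma)-\agr_G(\sigma^*)$ is the difference of two sums, each made of at most $2D$ independent fair signs. For large $n$, each of these sums exceeds $5n^{3/2}$ in absolute value with probability at most $2\exp(-25n^3/4D)\leq 2n^{-6n}$. There are at most $n^{4n}$ additive orders. Hence almost every graph satisfies $\agr(G)\leq(\sqrt2+\eps/2)\la_n+10n^{3/2}$, which gives \eqref{eq:goal2}.
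\end{proof}

\subsection{Overlaps of random orders.}\label{sec:step3}~\\
We prove \eqref{eq:goal3} by a second moment computation over the points of $[0,1]^n$, ignoring the null set of non-generic points. The \emph{overlap} of two generic points is
$$q(x,y)=|\Pi(x)\cap\Pi(y)|/N\in[0,1].$$
We will show that a large overlap is unlikely (Lemma~\ref{lem:overlap}), and that the overlap controls the dependence between two agreements (Lemma~\ref{lem:joint}).

Let $\de=n^{-2}\log n$. A link $\{P,Q\}$ is \emph{short for $x$} if $|x(P)-x(Q)|\leq\de$. For $x\in[0,1]^n$ all the sums lie in $[0,2]$, so that
\begin{equation}\label{eq:long}
\text{at most $2n^2/\log n$ links of $\Pi(x)$ are not short for $x$.}
\end{equation}
The \emph{vertices} of the link $\{P,Q\}$ are the elements of $P\cup Q$, and the link is \emph{proper} if it has four vertices. Each vertex belongs to at most $2n$ links of $\Pi(x)$, since each pair belongs to at most two.

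\begin{definition}
A generic point $x\in[0,1]^n$ is \emph{typical} if there is a set $\Pi'(x)\subseteq\Pi(x)$ of proper links such that $|\Pi(x)\setminus\Pi'(x)|\leq3n^2/\log n$, and any two distinct vertices belong together to at most $\sqrt n$ links of $\Pi'(x)$.
\end{definition}

\begin{lemma}\label{lem:typical}
A uniformly random point $x\in[0,1]^n$ is typical with probability tending to~$1$.
\end{lemma}

\begin{proof}
A given link is short with probability at most $2\de$. There are at most $n^3$ improper links, so the expected number of short ones is at most $2n\log n$.

Say that two distinct proper links \emph{conflict} if they share at least two vertices. There are $O(n^6)$ conflicts. The linear forms $x(P)-x(Q)$ of two distinct proper links are linearly independent and have integer coefficients, so they have a $2\times2$ minor of absolute value at least $1$. Hence both links are short with probability at most $4\de^2$, and the expected number of conflicts between short links is $O(n^2\log^2n)$. Call a short proper link \emph{heavy} if it conflicts with at least $\sqrt n-1$ short links. The expected number of heavy links is $O(n^{3/2}\log^2n)$.

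Let $\Pi'(x)$ be the set of links of $\Pi(x)$ which are short, proper, and not heavy. Any two vertices belong together to at most $\sqrt n$ of these links. By \eqref{eq:long} and Markov's inequality, $|\Pi(x)\setminus\Pi'(x)|\leq3n^2/\log n$ with probability tending to $1$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $x$ be typical, and let $y\in[0,1]^n$ be uniformly random. For all $q\in[0,1]$,
$$\PP\big(q(x,y)\geq q\big)\leq\exp\big(-(2\sqrt q-o(1))\,n\log n\big),$$
where the term $o(1)$ depends only on $n$.
\end{lemma}

\begin{proof}
The idea is that an overlap $q$ forces about $\sqrt q\,n$ coordinates of $y$ to be nearly determined by the others. Fix $0<\eps<1$, and let $n$ be large in terms of $\eps$. For $S\subseteq[n]$ and $a\in[n]$, let $c_a(S,y)$ be the number of links of $\Pi'(x)$ which are short for $y$, have $a$ as a vertex, and have their three other vertices in $S$. Let $\kappa=\sqrt q-\sqrt{3\eps}-2\eps$.

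We claim that if $q(x,y)\geq q$, then there are disjoint sets $S,U\subseteq[n]$ such that
\begin{equation}\label{eq:seeds}
|U|\geq\kappa n,\qquad\text{and}\qquad c_a(S,y)\geq\eps^4n/2\quad\text{for all }a\in U.
\end{equation}
Indeed, let $\Lambda$ be the set of links of $\Pi'(x)$ which are short for $y$. By \eqref{eq:long} applied to $y$, we have $|\Lambda|\geq qN-5n^2/\log n$. Let $W$ be the set of vertices belonging to at least $\eps n$ links of $\Lambda$. At most $\eps n^2$ links of $\Lambda$ have a vertex outside $W$. The remaining links form a forest on the set of pairs contained in $W$, so there are at most $|W|^2/2$ of them. Thus $|W|^2\geq(q-3\eps)n^2$, and so $|W|\geq(\sqrt q-\sqrt{3\eps})n$.

Now, with $y$ fixed, put each vertex in $S$ independently with probability $\eps$. For $a\in W$, the variable $c_a(S,y)$ has mean at least $\eps^4n$. It is a sum of at most $2n$ indicators, one for each link of $\Lambda$ containing $a$. Two of these indicators are independent unless their links share a vertex other than $a$. Since $x$ is typical, the variance is at most $2n\cdot3\sqrt n$. By Chebyshev's inequality, $c_a(S,y)<\eps^4n/2$ with probability at most $24\eps^{-8}n^{-1/2}\leq\eps$. So the set $U$ of vertices $a\in W\setminus S$ with $c_a(S,y)\geq\eps^4n/2$ has expected size at least $|W|-2\eps n$. This proves the claim.

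Next, fix disjoint sets $S$ and $U$, let $y$ be random, and condition on $(y_v)_{v\in S}$. For $a\in U$, the variable $c_a(S,y)$ depends only on $y_a$, and its mean is at most $2n\cdot2\de$. So the events $c_a(S,y)\geq\eps^4n/2$, for $a\in U$, are independent, and each has probability at most $8\de/\eps^4<1$. There are $3^n$ choices for $(S,U)$. By \eqref{eq:seeds},
$$\PP\big(q(x,y)\geq q\big)\leq3^n\left(\frac{8\log n}{\eps^4n^2}\right)^{\kappa n}.$$
This bound holds for all $q$ and all typical $x$. As $\eps$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:joint}
Let $x,y$ be generic points with overlap $q$, let $t=\sqrt2\,\la_n$, and let $G$ be a uniformly random graph. Then
$$\PP\big(\agr_G(\sigma_x)\geq t\text{ and }\agr_G(\sigma_y)\geq t\big)\leq\exp\left(-\frac{4}{1+q}\,n\log n+O(n)\right),$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
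View $\Gamma=\Pi(x)\cup\Pi(y)$ as a simple graph on the $N$ pairs. Its degrees are at most $4$. Let $w_L\in\{1,2\}$ be the number of the two paths containing the link $L\in\Gamma$. For $\beta>0$, we use the identity $e^{zs}=\cosh(z)(1+s\tanh z)$, valid for $s=\pm1$, and expand the product over the links. This gives
$$\EE\, e^{\beta(\agr_G(\sigma_x)+\agr_G(\sigma_y))}=\prod_{L\in\Gamma}\cosh(\beta w_L)\cdot\sum_{H}\prod_{L\in H}\tanh(\beta w_L),$$
where the sum is over the sets $H\subseteq\Gamma$ in which every pair has even degree.

Since $\sum_Lw_L^2\leq2(1+q)N$ and $\cosh z\leq e^{z^2/2}$, the first factor is at most $\exp(\beta^2(1+q)N)$. Each set $H$ is an edge-disjoint union of cycles, and $\Gamma$ has at most $4^jN$ cycles of length $j$. So for $\beta\leq1/16$, the second factor is at most
$$\prod_{C\text{ cycle of }\Gamma}\left(1+(2\beta)^{|C|}\right)\leq\exp\bigg(N\sum_{j\geq3}(8\beta)^j\bigg)=\exp\big(O(N\beta^3)\big).$$
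We take $\beta=t/((1+q)N)$. Then $\beta=O(\sqrt{\log n/n})$, so that $N\beta^3=O(n)$. By Markov's inequality, the sum of the two agreements is at least $2t$ with probability at most $\exp\big(-t^2/((1+q)N)+O(n)\big)$. It remains to note that $t^2/N\geq4n\log n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal3}]
Let $G$ be uniformly random, let $t=\sqrt2\,\la_n$, and let $Y$ be the volume of the set of typical points $x$ such that $\agr_G(\sigma_x)\geq t$. By Lemma~\ref{lem:typical} and \eqref{eq:moderate},
$$\EE Y=\exp\big(-(2+o(1))\,n\log n\big).$$
We write $\EE Y^2$ as an integral over two typical points, and split it according to their overlap, which takes at most $N$ values. Lemmas~\ref{lem:overlap} and~\ref{lem:joint} give
$$\EE Y^2\leq N\max_{q\in[0,1]}\exp\left(-\Big(2\sqrt q+\frac4{1+q}-o(1)\Big)n\log n\right).$$
From $1+q\geq2\sqrt q$ we get $2\sqrt q\geq\frac{4q}{1+q}$, hence $2\sqrt q+\frac4{1+q}\geq4$. By the Cauchy--Schwarz inequality,
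\begin{equation}\label{eq:weak}
\PP\big(\agr(G)\geq t\big)\geq\PP(Y>0)\geq\frac{(\EE Y)^2}{\EE Y^2}\geq\exp\big(-o(n\log n)\big).
\end{equation}

Changing the sign of one pair changes every agreement, and hence $\agr(G)$, by at most $4$. By Theorem~\ref{thm:mcd}, the probability that $\agr(G)$ exceeds its mean by $\eps\la_n/2$ or more is at most $\exp(-\eps^2n\log n/16)$, and the same bound holds for the lower tail. The first bound, together with \eqref{eq:weak}, shows that $\EE\agr(G)\geq t-\eps\la_n/2$ for large $n$. The second then shows that $\agr(G)\geq t-\eps\la_n$ for almost every graph.
\end{proof}

The proofs of Theorems~\ref{thm:all} and~\ref{thm:random} are now complete.

\section{Concluding remarks}\label{sec:conclusion}
We end with an interpretation of Theorem~\ref{thm:random}, and three questions.

\subsection{The random energy model.}~\\
The value $\sqrt2\,\la_n$ is asymptotic to the maximum of $n^{2n}$ independent centered Gaussian variables of variance $N$. In this respect, the agreements of a random graph behave like Derrida's random energy model~\cite{Derrida} with $n^{2n}$ states. Informally, each rank has about $n^2$ significantly different values, because consecutive sums of ranks are typically at distance of order $n^{-2}$. Lemma~\ref{lem:net} shows that ranks with several scales, such as those of Section~\ref{sec:step1}, do not provide substantially more freedom.

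\subsection{Open questions.}~\\
Corollary~\ref{cor:max} gives the order of the second term of the largest threshold number, but we have not determined its constant.

\begin{question}
Does every graph with $n$ vertices satisfy $\thr(G)\leq n^2/4-(1/\sqrt2-o(1))\la_n$?
\end{question}

Theorem~\ref{thm:pcg} shows that, in the worst case, arbitrary trees can improve on stars only in the second term.

\begin{question}
Does $(n^2/8-\pc(G))/\la_n$ converge in probability for a uniformly random graph $G$? If so, is the limit larger than the value $1/(2\sqrt2)$ obtained for stars?
\end{question}

Lastly, our lower bounds are not constructive.

\begin{question}
Is there an explicit family of graphs with quadratic threshold number? Do the Paley graphs have threshold number $(1/4-o(1))n^2$?
\end{question}

\end{document}
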